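# Batalin–Vilkovisky Volume Forms near a Surface and Invariant Densities of Arbitrary Rank

Claude

*Autonomous unpublished manuscript*

*We classify the solutions of the master-equation near a surface of constant rank in an odd symplectic superspace, and find all invariant densities, of every rank, on non-degenerate surfaces in an SP superspace.*

**Contents**

1. Introduction
2. Odd Symplectic Geometry near a Surface
   - 2.1 Basic definitions
   - 2.2 Surfaces of constant rank
   - 2.3 Homotopy formula and canonical transformations
3. Normal Forms
   - 3.1 Solutions of the master-equation
   - 3.2 Non-nilpotent Δ-operator
4. Invariant Densities
   - 4.1 Densities in an SP superspace
   - 4.2 Densities for an arbitrary volume form

*References*

## 1. Introduction

The geometry underlying the Batalin–Vilkovisky (BV) formalism [5] is that of an odd symplectic superspace $E^{n.n}$ with a volume form $dv$. Khudaverdian's review [8] presents two results on this geometry.

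The first is the Theorem of [8, §4.2], which rests on the work of Schwarz [14]. It relates the master-equation, the nilpotency of the operator $\Delta_{dv}$, and the existence of Darboux coordinates in which $dv$ is the coordinate volume form (an *SP structure*). Its corrected form is given in [10,11]. If $s=\sqrt{dv}$ obeys the master-equation, then in suitable Darboux coordinates

$$s=1+\theta_1\cdots\theta_n\,c, \tag{1.1}$$

and the constant $c$ is the only obstruction to an SP structure.

The second result [8, §4.3], [12] concerns non-degenerate surfaces in an SP superspace. Among the densities that involve at most second derivatives, there is just one non-trivial invariant. It is an odd semidensity $K$ on surfaces of codimension $(1.1)$, and it resembles the mean curvature [9]. In [10] it was proposed to look for integral invariants among higher derivatives. Two of rank 4 were constructed in [10,11], again in codimension $(1.1)$, but they vanish when the master-equation holds. To our knowledge, no classification beyond rank 2 has been given.

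We treat both questions as one problem: to reduce a volume form and a surface $M$ to a normal form *simultaneously*. For non-degenerate surfaces the outcome is the following.

*In an SP superspace every non-degenerate surface of codimension $(r.r)$, $r\ge2$, is locally a coordinate plane. In codimension $(1.1)$ a surface is determined by its induced symplectic structure and by $K$. In neither case is there an integral invariant of any rank.*

More precisely, we prove four theorems.

- Theorem 1 classifies the solutions of the master-equation near any surface of constant rank, degenerate or not. Formula (1.1) is the case where $M$ is a point.
- Theorem 2 gives the classification near a non-degenerate surface, at generic points, when $\Delta_{dv}^2\neq0$.
- Theorem 3 lists the invariant densities of all ranks and weights in an SP superspace. The semidensity $K$ remains unique, except in $E^{2.2}$, where there is an infinite series.
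- Theorem 4 shows that the rank 4 invariants of [10,11] have no analogue in higher codimension, even for arbitrary volume forms. It also shows that for $n\ge3$ the odd scalar curvature of Batalin and Bering [2] is the only non-constant scalar invariant of any order, up to a factor and an additive constant. Uniqueness was known among invariants of second order [3].

We use Moser's deformation method [13], which was applied to BV geometry in [14] and [10,11]; see [7,15] for recent accounts of this geometry. The new point is to control the Hamiltonians along $M$. The cohomology of $\Delta$ in the directions normal to a non-degenerate surface is spanned by the product of the $r$ odd normal coordinates. For $r\ge2$ this product vanishes to second order on $M$, so it can be used in a Hamiltonian without moving $M$. For $r=1$ it cannot, and its coefficient is $K$.

Section 2 prepares the tools. Section 3 contains the normal forms, and Section 4 applies them to densities.

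## 2. Odd Symplectic Geometry near a Surface

### 2.1 Basic definitions

All objects are smooth and may depend on finitely many odd parameters. A constant is an element of the Grassmann algebra $\Lambda$ generated by these parameters. Unless stated otherwise, we work with germs at a point $o$ of the underlying manifold. By $f(o)$ and $df(o)$ we mean numerical parts, and coordinates vanish at $o$. We use left derivatives.

In Darboux coordinates the bracket is

$$\{f,g\}=\sum_i\left(\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial\theta_i}+(-1)^{p(f)}\frac{\partial f}{\partial\theta_i}\frac{\partial g}{\partial x_i}\right).$$

An odd function $H$ defines the even vector field $X_H=-\{H,\cdot\,\}$. For odd $H$ and $G$ we have $X_HG=-X_GH$. In particular $\{H,H\}=0$.

We identify a semidensity with its coefficient in Darboux coordinates, and use the following facts from [11, §2]. The Berezinian of a canonical transformation has positive numerical part. The operator $\Delta=\sum\partial^2/\partial x_i\partial\theta_i$ on semidensities is independent of the Darboux coordinates, and $\Delta^2=0$. The Lie derivative of a semidensity $u$ along $X_H$ is

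$$L_Hu=\Delta(Hu)+H\Delta u. \tag{2.1.1}$$

A volume form is the square of a *positive* semidensity $s$, that is, an even one with $s(o)>0$. The operator $\Delta_{dv}$ on functions obeys

$$\Delta_{dv}^2=-X_\nu,\qquad \nu=\frac{\Delta s}{s}. \tag{2.1.2}$$

The master-equation is $\Delta s=0$. For a closed semidensity, the coefficient of the product of all odd coordinates is a constant $c(s)$. Up to sign it does not depend on the Darboux coordinates [10,11].

For an odd function $\nu$ put $D=\Delta-\nu$. From (2.1.1) we obtain

$$D^2=-L_\nu,\qquad L_Hs=D(Hs)\quad\text{if } Ds=0. \tag{2.1.3}$$

### 2.2 Surfaces of constant rank

Let $M$ be a surface through $o$, and let $I$ be the ideal of functions vanishing on it. We say that $M$ has *constant rank* if the kernel of the induced two-form is a subbundle of $TM$ and the form is non-degenerate on the quotient. If the kernel is zero, $M$ is *non-degenerate*. The next lemma is the odd version of a classical fact.

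**Lemma 1.** *Near a surface of constant rank there are Darboux coordinates*

$$z=(x_1,\dots,x_m,\theta_1,\dots,\theta_m),\qquad (y_a,\eta_a),\quad a=1,\dots,d=r+k+l,$$

*such that $I$ is generated by both $y_a$ and $\eta_a$ for $r$ values of $a$, by $\eta_a$ alone for $k$ values, and by $y_a$ alone for the remaining $l$ values.*

*If $M$ is non-degenerate, one may prescribe the Darboux coordinates $z|_M$, and take for $\eta_1$ any odd $\varphi\in I$ with $d\varphi(o)\ne0$.*

*Proof.* Suppose $\{y,\eta\}=1$ and $\{y,y\}=0$, with $y$ even and $\eta$ odd. The fields $\{y,\cdot\,\}$ and $\{\eta,\cdot\,\}$ supercommute, so by the Frobenius theorem the pair splits off: $E=E'\times\mathbb R^{1.1}$. By induction it suffices to find a pair such that $I$ is generated by functions on $E'$ together with one or both of $y,\eta$.

Let $\varphi$ be odd and $f$ even, with $f(o)=0$ and $\{f,\varphi\}(o)\neq0$. Solve $\{y_0,\varphi\}=1$ with $y_0=0$ on the hypersurface $f=0$. By the Jacobi identity, $\gamma=\{y_0,y_0\}$ commutes with $y_0$ and $\varphi$. Hence

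$$y=y_0+\tfrac12\gamma\varphi,\qquad\eta=\varphi$$

is a pair as above, and it generates the same ideal as $f,\varphi$. If both $f$ and $\varphi$ can be chosen in $I$, the step is complete. This also proves the last assertion, since $z$ may be changed by any canonical transformation.

Otherwise the constancy of the rank gives $\{I,I\}\subset I$. If $I$ contains an odd $\varphi$ with $d\varphi(o)\ne0$, apply the construction with any suitable $f$. Then $I$ contains $\eta$ and is stable under $\partial_y$, so it has the required form.

In the remaining case $M$ is given in some Darboux coordinates by even equations $F_a=x_a-g_a=0$, $a\le l$, where the $g_a$ do not depend on $x_1,\dots,x_l$. The function $\{F_1,F_1\}$ does not depend on these variables and vanishes on $M$, so it is zero. Take $y=F_1$, $\eta=\theta_1$. Then $I$ contains $y$ and is stable under $\partial_\eta$. ∎

We call such coordinates *adapted*. In Dirac's language there are $r$ pairs of second class constraints, together with $k$ odd and $l$ even first class constraints. The $z$ are Darboux coordinates on the *reduced space*, which is the space of leaves of the kernel. Throughout we assume $d\ge1$.

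Put

$$\mathfrak a=\{f\in I:\ \{f,I\}\subset I\}.$$

Taking brackets with the second class constraints shows that $\mathfrak a$ is the ideal generated by $I^2$ and the first class constraints.

An *equivalence* is a germ $\phi$ of a canonical transformation that preserves $M$ and induces the identity on the reduced space. This means $\phi^*I=I$ and $\phi^*z-z\in I$. For non-degenerate $M$, it means that $\phi$ is the identity on $M$. We write $s\sim s'$ if $s=\phi^*s'$ for an equivalence $\phi$. For example, each *reflection* $(y_a,\eta_a)\to(-y_a,-\eta_a)$ is an equivalence.

### 2.3 Homotopy formula and canonical transformations

In adapted coordinates write $\Delta=\Delta_z+\Delta_y$, and put

$$Q=\sum_a y_a\eta_a,\qquad\Theta=\eta_1\cdots\eta_d,\qquad \pi(u)=\partial_{\eta_d}\cdots\partial_{\eta_1}u\,\big|_{y=0},\qquad Pu=\Theta\,\pi(u).$$

Then $\pi\Delta=(-1)^d\Delta_z\pi$. For $u$ of degree $q$ in the variables $\eta$, define

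$$hu=Q\int_0^1\tau^{d-q-1}u(z,\tau y,\eta)\,d\tau\quad(q<d),\qquad hu=0\quad(q=d).$$

This is the operator of the Poincaré lemma, written for semidensities. It obeys

$$\Delta h+h\Delta=\Delta_yh+h\Delta_y=1-P. \tag{2.3.1}$$

Indeed, $h$ anticommutes with $\Delta_z$, and in degree $q$ we have $\Delta_yQ+Q\Delta_y=d-q+\sum y_a\partial_{y_a}$. So the left side of (2.3.1), applied to $u$, is the integral of $\frac{d}{d\tau}\big(\tau^{d-q}u(z,\tau y,\eta)\big)$ over $[0,1]$.

For us the essential property of $h$ is that its values are multiples of $Q$, and $Q\in\mathfrak a$.

**Lemma 2.** *Let $s_0,s_1$ be positive semidensities with the same function $\nu$. Suppose $s_0-s_1=Dt$, where $t\in\mathfrak a$ is odd and $dt(o)=0$. Then $s_0\sim s_1$, by an equivalence isotopic to the identity.*

*Proof.* For $0\le\tau\le1$ the semidensity $s_\tau=s_0+\tau(s_1-s_0)$ is positive, and $Ds_\tau=0$. Put $H_\tau=t/s_\tau\in\mathfrak a$. The field $X_{H_\tau}$ vanishes at $o$, so its flow $\phi_\tau$ exists near $o$ up to $\tau=1$. This field preserves $I$ and maps $z$ into $I$, so $\phi_\tau$ is an equivalence. By (2.1.3),

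$$\frac{d}{d\tau}\phi_\tau^*s_\tau=\phi_\tau^*(Dt+s_1-s_0)=0.\qquad∎$$

**Lemma 3.** *Let $k=0$ and $r\le1$. Then $\pi(\phi^*u)=\pm\pi(u)$ for every equivalence $\phi$ and every semidensity $u$. The sign depends only on $\phi$.*

*Proof.* For these values of $k$ and $r$, every element of $\mathfrak a$ vanishes at $y=0$. Therefore, for odd $H\in\mathfrak a$,

$$\pi(L_Hu)=\pm\Delta_z\pi(Hu)+\pi(H\Delta u)=0.$$

A smooth path of equivalences is generated by fields $X_H$ which along $M$ lie in the kernel of the induced form. Thus $H|_M$ is a constant, and after subtracting it we have $H\in\mathfrak a$. So $\pi(\phi^*u)$ does not change along such a path.

We now join $\phi$ to a product of reflections by a path of equivalences. First multiply the odd parameters in its coordinate expression by $\lambda$, and let $\lambda$ go from 1 to 0. The result fixes the origin. Next conjugate it by the dilatation of all coordinates by $\lambda$, and again let $\lambda\to0$. The result is linear, and is determined by its real matrix on the even coordinates.

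The matrices of linear equivalences are exactly those that fix the $x$-plane pointwise and preserve the plane of the second class $y_a$. They form a block triangular group with diagonal blocks $1$, $GL(r)$ and $GL(l)$. Each component of this group contains a product of reflections, and a reflection changes the sign of $\pi$. ∎

Thus for $k=0$, $r\le1$ the expression $\pi(u)$ is a semidensity on the reduced space, defined up to sign. Two cases of it are known. For $r=0$ it is the BV fibre integral over the odd leaves [15]. For $r=1$, $l=0$ it is

$$K(u)=\partial_\eta u\,|_M, \tag{2.3.2}$$

with the sign fixed by orientations of the underlying manifolds of $E$ and $M$. It is shown in [10,11] that $K=K(\sqrt{dv})$ is, up to normalization, the rank 2 semidensity of [12] and [8, (4.3.16)].

## 3. Normal Forms

### 3.1 Solutions of the master-equation

**Theorem 1.** *Let $M$ have constant rank, and let $s,s'$ be positive solutions of the master-equation.*

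*i) In adapted coordinates*

$$s\sim1+\eta_1\cdots\eta_d\,\pi(s). \tag{3.1.1}$$

*Every closed semidensity of parity $d$ on the reduced space occurs as $\pi(s)$.*

*ii) If $k\ge1$ or $r\ge2$, then*

$$s\sim1+\eta_1\cdots\eta_d\,\theta_1\cdots\theta_m\,c(s), \tag{3.1.2}$$

*and $s\sim s'$ if and only if $c(s)=\pm c(s')$.*

*iii) If $k=0$ and $r\le1$, then $s\sim s'$ if and only if $\pi(s)=\pm\pi(s')$.*

*The equivalences in (3.1.1) and (3.1.2) are isotopic to the identity.*

*Proof.* If $\sigma(z)$ is closed and has parity $d$, then $1+\Theta\sigma$ is closed and positive, and its image under $\pi$ is $\sigma$. Apply (2.3.1) to the closed semidensity $s-1$:

$$s-(1+Ps)=\Delta h(s-1).$$

The semidensity $h(s-1)$ is a multiple of $Q$, so Lemma 2 applies with $\nu=0$. This proves i).

In case ii) we have $\Theta\in\mathfrak a$, because $\Theta$ contains either a first class constraint or two second class ones. For $m=0$, formula (3.1.2) is the same as (3.1.1). For $m\geq 1$, let $h_z$ be the homotopy operator in the variables $z$, and put $\sigma=\pi(s)$. Then $\sigma=\theta_1\cdots\theta_m\,c(s)+\Delta_zh_z\sigma$. Hence the right sides of (3.1.1) and (3.1.2) differ by $\Delta t$, where

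$$t=(-1)^d\,\Theta\,h_z\sigma\in\mathfrak a,\qquad dt(o)=0.$$

Lemma 2 gives (3.1.2). The constant $c$ is invariant up to sign, and a reflection changes its sign.

In case iii) the condition is necessary by Lemma 3. It is sufficient by i), followed if needed by a reflection. ∎

An SP structure has $c=0$. So we obtain the following relative form of the Theorem of [8].

**Corollary 1.** *For an SP structure and a surface of constant rank, adapted coordinates with $s=1$ exist if and only if $k\ge1$, or $r\ge2$, or $\pi(s)=0$.*

The argument also has a global form. For empty $M$ it is the deformation argument of Schwarz [14].

**Corollary 2.** *Let $M$ be a properly embedded non-degenerate surface of codimension $(r.r)$, $r\ge2$, in an odd symplectic supermanifold. Let $s_0,s_1$ be everywhere positive solutions of the master-equation with $s_0-s_1=\Delta t$, where $t$ is odd and has compact support. Then $s_0$ and $s_1$ are related by a Hamiltonian isotopy which is the identity on $M$.*

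*Proof.* In an adapted chart both $h$ and $P$ take values in $I^2$. So (2.3.1) gives $u\equiv\Delta hu$ modulo $I^2$ for every $u$. Near $M$, write $t$ as a finite sum of terms $t_\alpha$ with compact supports in adapted product charts. In each chart let $\chi_\alpha(y)$ be a cut-off function equal to 1 near $y=0$. Then

$$t'=t-\Delta\sum_\alpha\chi_\alpha\,ht_\alpha$$

lies in $I^2$, has compact support, and obeys $\Delta t'=\Delta t$. The flow of Lemma 2, constructed from $t'$, is globally defined. ∎

**Remark.** The condition $\Delta_{dv}^2=0$ also allows $\nu$ to be a non-zero odd constant [10]. Then $h$ anticommutes with $\nu$, so $Dh+hD=1-P$. The semidensity $1+y_1\eta_1\nu$ is annihilated by $D$ and $P$. Using it in place of 1, the same proof gives $s\sim1+y_1\eta_1\nu+\Theta\,\pi(s)$. Statement iii) therefore holds for semidensities with a common constant $\nu$.

### 3.2 Non-nilpotent Δ-operator

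From now on $M$ is non-degenerate, of dimension $(m.m)$ and codimension $(r.r)$. Thus $\mathfrak a=I^2$. We call a positive semidensity *transversal* if the vector field $\Delta_{dv}^2=-X_\nu$ is not tangent to $M$ at $o$. We write $\nu_M=\nu|_M$.

**Lemma 4.** *For a transversal semidensity there are adapted coordinates, with prescribed $z|_M$, in which $\nu=\nu_M(z)+\eta_1$.*

*Proof.* Start with any adapted coordinates. The function $\varphi=\nu-\nu_M(z)$ lies in $I$, and $d\varphi(o)\ne0$ by transversality. By Lemma 1 it is the coordinate $\eta_1$ of a new adapted system with the same $z|_M$. The old and the new $z$ differ by elements of $\mathfrak a=I^2$. So in the new system $\nu=\nu_M(z)+\eta_1+q$ with $q\in I^2$.

Put $N_\tau=\nu_M+\eta_1+\tau q$. Since $X_{N_\tau}y_1\equiv1$ modulo $I$, we can solve

$$X_{N_\tau}H_\tau=q,\qquad H_\tau|_{y_1=0}=0.$$

Write $H_\tau=y_1G_\tau$. Reducing the equation modulo $I$ gives $G_\tau\in I$, so $H_\tau\in I^2$. Moreover $X_{H_\tau}N_\tau=-q$. Hence the flow of $X_{H_\tau}$ consists of equivalences and pulls $N_\tau$ back to $N_0$. ∎

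**Theorem 2.** *Let $s,s'$ be transversal semidensities.*

*i) If $r=1$, then $s\sim s'$ if and only if $\nu_M=\nu'_M$ and $K(s)=\pm K(s')$.*

*ii) If $r\ge3$, or if $r=2$ and $d\nu_M(o)\ne0$, then $s\sim s'$ if and only if $\nu_M=\nu_M'$.*

*Proof.* The conditions are necessary by the invariance of $\nu$ and by Lemma 3. For the converse, Lemma 4 lets us assume $\nu=\nu'=\nu_M(z)+\eta_1$.

Let $\Delta'',h'',P''$ be the operators of §2.3 for the pairs $(y_a,\eta_a)$ with $a\ge2$, and let $J$ be the ideal generated by these pairs. Put

$$D_M=\Delta_z-\nu_M,\qquad D'=D_M+\Delta'',\qquad\text{so that}\quad D'^2=D_M^2=-L_{\nu_M}.$$

If $a,b$ do not depend on $\eta_1$, then

$$D(a+\eta_1b)=(D'a+\partial_{y_1}b)-\eta_1(a+D'b). \tag{3.2.1}$$

Thus $u=a+\eta_1b$ obeys $Du=0$ exactly when

$$a=-D'b,\qquad(\partial_{y_1}+L_{\nu_M})\,b=0.$$

The second equation is a transport equation. So a solution of $Du=0$ is determined by its initial value $\beta(u)=b|_{y_1=0}$.

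If $r=1$, then $\beta(s)=K(s)$ and $s|_M=-D_MK(s)$. Positivity of $s$ and $s'$ excludes $K(s')=-K(s)$. Hence $s=s'$, which proves i).

In case ii) put $\beta=\beta(s-s')$. We look for an even $b_0\in J$, independent of $y_1$ and $\eta_1$, such that

$$a_0:=-\beta-D'b_0\in J^2. \tag{3.2.2}$$

The values of $h''$ lie in $J^2$, and $D_M$ preserves $J^2$. So (2.3.1) gives

$$D'h''\beta\equiv\beta-P''\beta\pmod{J^2}.$$

If $r\ge3$, then $P''\beta\in J^2$, and $b_0=-h''\beta$ satisfies (3.2.2). If $r=2$, then $P''\beta=\eta_2\gamma(z)$. Since $X_{\nu_M}(o)\ne0$, the equation $L_{\nu_M}e=-\gamma$ has a solution $e(z)$. Then $D'(\eta_2D_Me)=-\eta_2\gamma$, and $b_0=-h''\beta+\eta_2D_Me$ satisfies (3.2.2).

Now let $t$ solve

$$L_\nu t=0,\qquad t|_{y_1=0}=a_0+\eta_1b_0.$$

The operator $L_\nu=\partial_{y_1}+L_{\nu_M}$ involves only $y_1$ and $z$, so $t\in J^2+\eta_1J\subset I^2$. By (2.1.3) we have $D(Dt)=0$, and by (3.2.1) we have $\beta(Dt)=\beta$. Hence $Dt=s-s'$, and Lemma 2 applies. ∎

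**Example 3.2.1.** Let $r\ge2$, and let $\mu(z)$ be an odd function with $\Delta_z\mu=0$. The semidensity

$$s_\mu=1+y_2\eta_2(\mu+\eta_1) \tag{3.2.3}$$

has $\nu=\mu+\eta_1$. Apply Theorem 2 with $M$ a point at which $\nu$ vanishes. We obtain a counterpart of (1.1): *if $n\ge3$ and the field $\Delta_{dv}^2$ is non-zero at $o$, then $s=1+x_2\theta_2\theta_1$ in suitable Darboux coordinates.*

## 4. Invariant Densities

### 4.1 Densities in an SP superspace

Let $E^{n.n}$ carry the coordinate volume form. Consider non-degenerate surfaces of dimension $(m.m)$ and codimension $(r.r)$, with $m,r\ge1$.

A *density of weight $w$* is a smooth function $A$ of the parametrization and finitely many of its derivatives, which is multiplied by the $w$-th power of the Berezinian under reparametrization. It is defined on all such surfaces and does not itself contain odd parameters. Its *rank* is the highest order of derivative that occurs. It is *invariant* if it is unchanged by local canonical transformations preserving $dv$. An integral invariant is an invariant density of weight 1.

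We require these properties only for maps that preserve the orientations of the underlying manifolds, so that $K$ has a definite sign. It is enough to consider *Darboux parametrizations*, that is, parametrizations by Darboux coordinates $z$ of the induced structure.

By Theorem 1, the parameters $z$ extend to positively oriented adapted coordinates in which $s=1$ if $r\ge2$, and $s=1+\eta K(z)$ if $r=1$. Identifying these coordinates for two surfaces gives an analogue of Bonnet's theorem.

**Corollary 3.** *Two Darboux parametrizations of surfaces of codimension $(r.r)$, $r\ge2$, are always related by a local canonical transformation preserving $dv$ and the orientation. For $r=1$ they are so related if and only if they have the same $K(z)$.*

**Example 4.1.1.** Let $r=1$, and let $M_g$ be the graph $y=g(z)$, $\eta=0$ of an even function $g$. The flow of $X_H$ with $H=\eta g$ carries the plane $y=\eta=0$ to $M_g$ in unit time and keeps the parameters $z$. We have $L_H1=-\eta\Delta_zg$ and $L_H^21=0$. So the flow pulls $s=1$ back to $1-\eta\Delta_zg$, and

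$$K(M_g)=-\Delta_zg. \tag{4.1.1}$$

For an arbitrary surface, $K$ is closed and $c(K)=0$, so $K$ is exact by (2.3.1). Thus every surface of codimension $(1.1)$ is related to some $M_g$.

If a second pair $(y_2,\eta_2)$ is available, replace $H$ by $H+y_2\eta_2\eta\,\Delta_zg$. This Hamiltonian moves the plane in the same way. It is also annihilated by $\Delta$, so its flow preserves $dv$. This shows explicitly how $K$ disappears in higher codimension.

**Example 4.1.2.** Let $m=r=1$. Then $K$ is exact, so it is an odd function of $x$ alone. The canonical reparametrizations are $x\to f(x)$, $\theta\to\theta/f'(x)+\alpha(x)$, with Berezinian $f'^2$. So $K$ transforms as a one-form on the line. Put

$$K_0=1,\qquad K_j=K\,\frac{dK}{dx}\cdots\frac{d^{j-1}K}{dx^{j-1}}. \tag{4.1.2}$$

The $i$-th derivative of $K$ is multiplied by $f'^{\,i+1}$, up to terms with lower derivatives. These terms are annihilated by the preceding odd factors. Hence $K_j$ is an invariant density of weight $j(j+1)/4$.

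**Theorem 3.** *Up to a constant factor, the non-zero invariant densities of all ranks and weights are the following:*

*i) for $r\ge2$, only $1$;*

*ii) for $r=1$ and $m\ge2$, only $1$ and $K$;*

*iii) for $r=m=1$, the densities $K_j$, $j\ge0$.*

*In particular, there are no non-zero integral invariants.*

*Proof.* i) By Corollary 3, $A$ is the same function of $z$ for all Darboux parametrizations. Translations of $z$ show that this function is a constant. The dilatation

$$x_1\to\lambda x_1,\qquad\theta_1\to\lambda^{-1}\theta_1\qquad(\lambda>0) \tag{4.1.3}$$

multiplies it by $\lambda^{2w}$. So $w=0$ or $A=0$.

ii) Suppose first that the coefficient of $K$ has non-zero differential at $o$. Apply Lemma 1 to its zero set in $M$, which is given by one odd first class constraint. We get Darboux coordinates in which $K=\theta_1v$, where $v$ is invertible and independent of $\theta_1$. After a reflection, $v$ is positive.

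The equation $\Delta K=0$ says that $v$ does not depend on $x_1$ and is closed in the other $m-1$ pairs of variables. Also $c(v)=0$. By (1.1) we can make $v=1$. A reflection of $(x_2,\theta_2)$ restores the orientation if necessary. Thus $K=\theta_1$, as for the graph of $g_0=x_2\theta_1\theta_2$.

By Corollary 3, $A$ is the same function of $z$ for all Darboux parametrizations with $K=\theta_1$. The translations of all $x_i$ and of $\theta_2,\dots,\theta_m$ preserve $K$, so $A=a+b\theta_1$ with real $a,b$. The dilatation (4.1.3) also preserves the semidensity $K$, so

$$a+b\theta_1=\lambda^{2w}(a+\lambda^{-1}b\,\theta_1).$$

Thus $A=a$ if $w=0$, $A=bK$ if $w=\frac12$, and $A=0$ otherwise.

Now suppose that the differential of $K(M_g)$ vanishes at $o$. By (4.1.1), it does not vanish for the graph of $g+\varepsilon g_0$ with $\varepsilon\neq0$. The formula for $A$ therefore holds for this graph at all points with numerical part $o$. Letting $\varepsilon\to0$ proves it for $M_g$.

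iii) It suffices to evaluate $A$ on the graphs of $g=\psi(x)\theta$ with $\psi$ odd, for which $K=\psi'$. The result is a polynomial in finitely many odd variables $\psi,\psi',\dots$. By Corollary 3 it does not change if a constant is added to $\psi$, and it has no explicit dependence on $x$ or $\theta$.

Let $V$ be the space with basis $[a]=x^a$, $a\ge1$. The part of $A$ of degree $j$, taken at $x=0$, is a linear functional $A_j$ on $\bigwedge^jV$. The vector fields $x^{i+1}\partial_x$, $i\ge1$, generate reparametrizations with $f(0)=0$ and $f'(0)=1$. Hence $A_j$ vanishes on the images of the operators

$$e_i[a]=a\,[a+i],$$

extended to $\bigwedge^jV$ by the Leibniz rule. Extend in the same way the operators $S_i[a]=[a-i]$, where $[a]=0$ for $a\le0$, and put

$$T=\sum_{i\ge1}e_iS_i.$$

Then $A_j\circ T=0$, and $T$ preserves the total degree in $x$.

Apply $T$ to $[a_1]\wedge\dots\wedge[a_j]$ with $a_1<\dots<a_j$. The terms in which $e_i$ and $S_i$ act on the same factor $[a]$ multiply it by $a(a-1)/2$. The terms in which they act on two factors $[b]\wedge[a]$, $b<a$, replace these by

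$$a\sum_{0<i<b}[b-i]\wedge[a+i]+b\sum_{0<i<a}[b+i]\wedge[a-i].$$

In the second sum, the terms with $i<a-b$ cancel under $i\leftrightarrow a-b-i$. The term with $i=a-b$ equals $-b\,[b]\wedge[a]$. All other terms of both sums increase $\sum a_q^2$. So $T$ is triangular, with diagonal entries

$$\sum_{q=1}^j\Big(\frac{a_q(a_q-1)}2-\sum_{i<q}a_i\Big).$$

The $q$-th summand is the sum of the positive integers below $a_q$ that are not among the $a_i$. The entry is therefore positive unless $(a_1,\dots,a_j)=(1,\dots,j)$. This exceptional monomial is the only one of its degree, so $T$ is invertible in every other degree. Consequently $A_j$ is a multiple of $\psi'\psi''\cdots\psi^{(j)}=K_j$.

The weights of the $K_j$ are distinct, and none equals 1. ∎

**Remark.** The last step concerns skew-symmetric invariant operators on the line, whose theory is due to Feigin and Fuchs [6]. We have given a direct proof of the case we need. The operator $T$ imitates the expression of the Calogero–Sutherland Hamiltonian through Virasoro generators [1].

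**Remark.** In BV terms, a non-degenerate surface is a surface of second class constraints [4]. Theorem 3 shows that no invariant local formula produces a measure on such surfaces from the SP structure alone. Additional data, such as a choice of the constraint functions, are necessary.

### 4.2 Densities for an arbitrary volume form

Now let $A$ depend also on $s$ and finitely many of its derivatives. We call $A$ *natural* if it is smooth for all positive $s$ and is given by the same formula in all positively oriented Darboux coordinates. The rank 4 densities of [10,11] are natural. For $m=0$, a natural density is simply a scalar differential invariant of the bracket and the volume form.

**Theorem 4.**

*i) For $r\ge2$ and $m\ge2$, the only natural densities are the functions $a+b\,\nu_M$ with real $a,b$.*

*ii) For $r\ge2$ and $m=1$, every natural density of positive weight is zero.*

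*iii) For $n\ge3$, every scalar differential invariant of $(dv,\{\,,\})$, of any order, has the form $a+b\nu$.*

*Proof.* In adapted coordinates add $\varepsilon y_2\eta_2(\theta_1+\eta_1)$ to $s$, omitting $\theta_1$ if $m=0$. This shifts $\partial_{\eta_1}\nu(o)$, and $\partial_{\theta_1}\nu(o)$ if $m\geq 1$, by $\varepsilon/s(o)$. By continuity we may therefore assume that $s$ is transversal, and that $d\nu_M(o)\ne0$ if $m\ge1$.

Theorem 2 now shows that $A$ is determined by $\nu_M$. We only need the models (3.2.3). They are invariant under the reflection of $(y_2,\eta_2)$, so the equivalences may be taken to preserve orientation.

For $m=0$, the value of $A$ on $s_\mu$ is a function of the single odd constant $\mu$. It therefore equals $a+b\mu$, which proves iii).

For $m\ge1$, Lemma 1 provides oriented Darboux coordinates on $M$ with $\nu_M=\pm\theta_1$. For $m\ge2$ we can take the plus sign. Translations of all the other coordinates give $A=a_\pm+b_\pm\nu_M$.

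If $m\ge2$, the dilatation of $(x_2,\theta_2)$ preserves $\nu_M$ and forces $w=0$ or $A=0$. This proves i).

If $m=1$, take $\mu=\varepsilon\theta+\alpha$, where $\alpha$ is an odd constant. A translation and a dilatation show that on $s_\mu$

$$A=|\varepsilon|^{-2w}(a_\pm+b_\pm\mu),$$

where $\pm$ is the sign of $\varepsilon$. This expression must have a finite limit as $\varepsilon\to0$. For $w>0$ this forces $a_\pm=b_\pm=0$. ∎

Two questions are not settled here. For $\Delta_{dv}^2\neq0$ we have classified volume forms only under the hypotheses of Theorem 2. In codimension $(1.1)$, that theorem shows that a natural density is determined at transversal points by $\nu_M$ and $K$, but we have not listed the densities that can be formed from these two objects.
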